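# The Languages of Alternating Context-Free Grammars

Claude

*Autonomous unpublished manuscript*

## Abstract

Alternation combines angelic choice, where one alternative has to succeed, with demonic choice, where all of them have to. Moriya added it to context-free grammars in 1989 and claimed that the resulting grammars are equivalent to alternating pushdown automata. The proof was found to be flawed in 1992. Several modified grammars have since been shown to match these automata, but the power of the original grammars has remained open.

In this paper we determine it exactly. A language is generated by an alternating context-free grammar if, and only if, it is multiply recursive and its restriction to each single letter is decidable in polynomial time. These grammars therefore generate languages that are not primitive recursive, and they are incomparable with alternating pushdown automata. With leftmost derivations they generate only languages in polynomial space, and strictly fewer languages than the automata accept. The claimed equivalence thus fails, unconditionally, in both modes of derivation.

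## 1 Introduction

This section describes the problem and its history, states our results, and identifies the existing techniques on which they rely.

### 1.1 Motivation

Alternating pushdown automata accept exactly the languages in $\mathsf{ETIME}=\bigcup_c \mathsf{DTIME}(2^{cn})$, as shown by Chandra, Kozen and Stockmeyer [3] and by Ladner, Lipton and Stockmeyer [9]. Since ordinary pushdown automata correspond to context-free grammars, it is natural to seek an alternating counterpart to that correspondence.

Moriya [13] proposed to divide the nonterminals of a context-free grammar into existential and universal ones. A universal nonterminal is rewritten by all of its rules, in separate branches, and every branch must produce the same word. He claimed that these grammars are equivalent to the automata.

Ibarra, Jiang and Wang [7] found flaws in the proof. They recovered the equivalence for *linear-erasing* grammars, whose derivations need only sentential forms of linear length, and with endmarkers around the generated word. Chen and Toda [4] showed that, up to logarithmic-space reductions, linear grammars give polynomial time, while leftmost derivations without erasing rules give polynomial space.

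Moriya, Hofbauer, Huber and Otto [14] characterised the automata by adding states to the grammars. Moriya and Otto [15] related the original grammars to a kind of alternating pushdown automaton without states. These works leave the original equivalence unresolved. For arbitrary derivations with erasing rules, we are not aware of an earlier proof even of decidability.

The order in which choices are resolved also matters in the context-free games of Muscholl, Schwentick and Segoufin [17] and the urgency programs of Keskin, Meyer and van der Wall [8]. Here that order is chosen by the existential player, whose target is a single word. We proceed from the following hypothesis.

> **Research Hypothesis.** *The freedom to erase symbols and to choose the order of rewriting gives an alternating context-free grammar the power of a lossy queue, and no more.*

### 1.2 Objectives

We write $\mathsf{ACFL}$ for the languages generated by Moriya's grammars, $\mathsf{ACFL}_{\rm left}$ for those generated by leftmost derivations, and $\mathsf{APDA}$ for those accepted by alternating pushdown automata. Our objective is to establish the following results.

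**Theorem A.** *A language $L\subseteq\Sigma^*$ is in $\mathsf{ACFL}$ if, and only if, it is multiply recursive and $L\cap a^*\in\mathsf{PTIME}$ for every $a\in\Sigma$.*

**Theorem B.** *The classes $\mathsf{ACFL}$ and $\mathsf{APDA}$ are incomparable. The class $\mathsf{ACFL}_{\rm left}$ is contained in $\mathsf{PSPACE}$ and is a proper subclass of $\mathsf{APDA}$.*

In particular, with endmarkers as in [7], the grammars generate exactly the multiply recursive languages.

### 1.3 Overview of Techniques

The upper bounds rest on the observation that a symbol which the existential player can erase never harms her. This makes three existing techniques applicable:

- backward saturation over Higman's ordering [1, 6], with the bounds of Schmitz and Schnoebelen [21];
- Rackoff's induction [18], used for alternating systems by Courtois and Schmitz [5];
- the semantics of sequential composition by predicate transformers [16] or multirelations [19], which Lange [10] has connected with alternating grammars.

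For the lower bound we use the scheme of Chambart and Schnoebelen [2], who compute a fast-growing function forwards and backwards on a lossy channel. Our codes are a simplified variant of theirs. For one-letter languages we use complementary counters [12] and zero tests by forking [11].

The main new construction simulates such machines by a grammar. A grammar has no states and cannot inspect the context of a symbol, so we synchronise its symbols through the lengths of the words that they generate.

### 1.4 Outline

Section 2 gives the definitions, and Section 3 the upper bounds. Section 4 introduces channel machines, and Section 5 translates them into grammars. Section 6 derives Theorems A and B. The proofs for Sections 2 to 5 are in Appendices A to C.

## 2 Alternating Grammars

In this section we recall the grammars, classify their symbols, and state the results from complexity theory that we use.

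### 2.1 Definition

An *alternating context-free grammar* is a context-free grammar, with terminals $\Sigma$ and start symbol $S$, in which each nonterminal is existential or universal. Erasing rules are allowed. A *form* is a word of terminals and nonterminals.

We describe the rules by *moves*, which are non-empty sets of forms called *outcomes*. An existential nonterminal $A$ has a move $\{\gamma\}$ for each rule $A\to\gamma$. A universal nonterminal has one move, the set of all its right-hand sides. A nonterminal without rules has no moves.

**Definition 1.** A *derivation tree for* $w\in\Sigma^*$ is a finite tree of forms whose leaves are all $w$. Each inner node is a form $\beta A\beta'$ whose children are the forms $\beta\gamma\beta'$, with $\gamma$ ranging over the outcomes of one move of $A$. The tree is *leftmost* if $\beta\in\Sigma^*$ at every inner node.

The root of such a tree is *winning* for $w$, and the grammar generates $w$ if $S$ is winning for $w$. In other words, an angel chooses an occurrence and a move, and a demon chooses the outcome.

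**Example 1.** Let $S\to AB$, where $A$ is existential, $B$ is universal, and both have right-hand sides $\varepsilon$ and $a$. The angel generates $a$ by rewriting $B$ first and adapting her choice for $A$. There is no leftmost derivation of $a$.

The class $\mathsf{ACFL}$ contains the finite languages. It is closed under union, by adding a new start symbol, and under reversal, by reversing all right-hand sides.

### 2.2 Soft and Hard Symbols

**Definition 2.** The *soft* symbols form the least set that contains every nonterminal having a move whose outcomes consist only of soft symbols. All other symbols, including the terminals, are *hard*.

We write $\alpha\sqsubseteq\alpha'$ if $\alpha$ is a scattered subword of $\alpha'$, and $\alpha\preceq\alpha'$ if $\alpha'$ results from $\alpha$ by inserting soft symbols.

**Lemma 2.1.** *If $\alpha$ is winning for $w$, then $\alpha$ has at most $|w|$ hard symbols, and every $\alpha'\succeq\alpha$ is winning for $w$.*

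### 2.3 Multiply Recursive Languages

For ordinals below $\omega^\omega$ in Cantor normal form, the fast-growing functions are
$$F_0(n)=n+1,\qquad F_{\xi+1}(n)=F_\xi^{\,n+1}(n),\qquad F_{\xi+\omega^{i+1}}(n)=F_{\xi+\omega^i(n+1)}(n).$$

We use the following standard facts [20, Sections 2 and 5]. The multiply recursive functions include the elementary ones and are closed under composition. Each is eventually bounded by some $F_{\omega^k}$. A language is multiply recursive exactly when it is decidable in time, or equivalently space, bounded by such a function. Some of these languages are not primitive recursive.

A sequence of words $\sigma_0,\sigma_1,\dots$ is *bad* if there are no $i<j$ with $\sigma_i\sqsubseteq\sigma_j$.

**Theorem 2.2** (Length Function Theorem [21]). *Fix a finite alphabet and $g(m)=km+2$, with $k\ge1$. There is a multiply recursive function $b$ such that every bad sequence with $|\sigma_i|<g^i(m)$ for all $i$ has at most $b(m)$ terms.*

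## 3 Upper Bounds

In this section we bound the complexity of the language of a fixed grammar. The proofs are in Appendix A.

### 3.1 Arbitrary Derivations

Lemma 2.1 makes the winning forms upward closed, so they can be computed backwards from the target word.

**Theorem 3.1.** *Every language in $\mathsf{ACFL}$ is multiply recursive.*

When the target is a power of one letter, the order of the symbols is irrelevant, and the bound is much lower.

**Theorem 3.2.** *If $L\in\mathsf{ACFL}$, then $L\cap a^*\in\mathsf{PTIME}$ for every letter $a$.*

### 3.2 Leftmost Derivations

In a leftmost derivation, a symbol acts on sets of positions of the target word. The number of such sets does not depend on the grammar.

**Theorem 3.3.** $\mathsf{ACFL}_{\rm left}\subseteq\mathsf{DTIME}(2^{4n})\cap\mathsf{DSPACE}(n^3)$.

The exponent $4$ is generous. What matters for Theorem B is that it is the same for all grammars.

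## 4 Channel Machines

In this section we introduce an intermediate model, whose storage is either a bag or a lossy queue. The proofs are in Appendix B.

### 4.1 Definition

**Definition 3.** A *channel machine* has a finite set $Q$ of states, initial and final states $q_0$ and $q_f$, a finite channel alphabet $\Gamma\supseteq\Sigma\cup\{\triangleleft\}$, and finitely many transitions $(q,a,u,o,Q')$. Here $a\in\Gamma$, $u\in\Gamma^*$, $o\in\Sigma\cup\{\varepsilon\}$ and $\emptyset\ne Q'\subseteq Q$.

Such a transition applies to a configuration $(q,\gamma_1a\gamma_2,y)$ and gives one child for each $q'\in Q'$, namely
$$(q',\gamma_1\gamma_2u,oy)\ \text{ in a bag machine},\qquad (q',\gamma_2u,oy)\ \text{ in a queue machine}.$$

A *run on* $x'\in\Sigma^*$ is a finite tree built in this way from $(q_0,x'\triangleleft,\varepsilon)$, all of whose leaves are in state $q_f$. The third components of the leaves are its *outputs*.

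A queue machine thus loses the letters that it skips. Outputs are built from right to left.

**Definition 4.** A machine *specifies* $L$ if the following hold for every $x\in\Sigma^*$.

- **(M1)** If $x\in L$, then there is a run on some word of length $|x|$ whose outputs all equal $x$.
- **(M2)** If there is a run on a word of length at most $|x|$ whose outputs all contain $x$ as a subword, then $x\in L$.

The two inequalities in (M2) are the conditions that a grammar will be able to enforce.

### 4.2 Bags

**Theorem 4.1.** *Every language in $\mathsf{PTIME}$ over a one-letter alphabet is specified by a bag machine.*

### 4.3 Queues

A queue machine obtains its working space by rewriting pairs $(c,n)$, where the *code* $c$ is a word over $\{e_0,\dots,e_k,\#\}$ and $n\in\mathbb N$. In the following rules, $u$ contains no $\#$.

$$
\begin{aligned}
(\#\,c,\ n)&\to(c,\ n+1) &&\text{(R0)}\\
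(u\,e_0\,\#\,c,\ n)&\to(u\,\#^{n+1}e_0\,c,\ n) &&\text{(R1)}\\
(u\,e_{i+1}\,\#\,c,\ n)&\to(u\,e_i^{\,n+1}\#\,e_{i+1}\,c,\ n) &&\text{(R2)}
\end{aligned}
$$

Exactly one step applies as long as the code contains $\#$. We write $\mathit{val}(c,n)$ for the final value of the counter.

**Lemma 4.2.**

1. *The rewriting always terminates.*
2. *If $c\sqsubseteq c'$ and $n\le n'$, then $\mathit{val}(c,n)\le\mathit{val}(c',n')$.*
3. $\mathit{val}(e_k\#,n)\ge F_{\omega^k}(n)$.

A step in either direction preserves the value, and a loss cannot increase it. A machine that returns to its starting pair has therefore kept the value constant throughout.

**Theorem 4.3.** *Every multiply recursive language is specified by a queue machine.*

## 5 From Machines to Grammars

In this section we present the simulation. Section 5.1 introduces a convenient format for grammars, Sections 5.2 and 5.3 give the construction, and Section 5.4 its properties. The proofs are in Appendix C.

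### 5.1 Rewriting Games

**Definition 5.** A *rewriting game* has a finite set of symbols, including a start symbol $S$. Each symbol $X$ has a regular *yield* $Y(X)\subseteq\Sigma^*$ and finitely many moves, each a non-empty finite set of words of symbols.

A form $X_1\cdots X_m$ is *closed* for $x$ if $x\in Y(X_1)\cdots Y(X_m)$. A form is *winning* for $x$ if it is the root of a finite tree of moves, as in Definition 1, whose leaves are closed for $x$.

**Lemma 5.1.** *The language of a game, that is, the set of words for which $S$ is winning, is in $\mathsf{ACFL}$.*

### 5.2 Alphabet

We fix a machine that specifies $L$, and put $M=12\cdot2^{|\Gamma|+3}$. We construct one game for each of finitely many regular languages $\mathcal R$.

A *$p$-defect* of a word $x$ is a position $i\le|x|-p$ with $x_i\ne x_{i+p}$. Let $\mathit{Def}(p,\rho)$ be the regular language of words that have a $p$-defect, the first of which is congruent to $\rho$ modulo $2p$.

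The language $\mathcal R$ depends on a word $z$ of length $\ell$, where $2M<\ell\le4M$.

- For a bag machine, $p=3$ and $\mathcal R=z(\Sigma^{2M})^*$.
- For a queue machine, we also choose $p\in\{3,4\}$ and a residue $\rho$. Then $\mathcal R$ consists of the words of $z(\Sigma^{2M})^*$ that belong to $\mathit{Def}(p,\rho)$ once their last $M$ letters are removed.

There are $|\Gamma|+3$ *pebble types*: $H$, $T$, $T'$, and $H_a$ for $a\in\Gamma$. We give them distinct *weights* of the form $p\cdot2^j$, with $0\le j<|\Gamma|+3$ and $\mathit{wt}(H)=p$. Distinct sets of types then have distinct total weights, all smaller than $M$.

Let $\Lambda(e)$ be the set of non-empty words whose length is congruent to $\ell+e$ or $\ell+e-1$ modulo $M$. The symbols of the game are as follows, where $a\in\Gamma$, $y\in\Sigma^{2M}$, $q\in Q$, $v\in\Sigma^{\le\ell}$ and $1\le e\le M$.

| Symbol | Role | Weight | Yield |
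|---|---|---|---|
| $[a]$ | channel letter | $0$ | $\{\varepsilon\}$ |
| $D_y$ | output block | $0$ | $\{\varepsilon,y\}$ |
| $C$ | cell | $0$ | $\emptyset$ |
| $C_1$, $C_2$ | short and long cell | $0$ | $\Sigma^{M}$ and $\Sigma^{2M}$ |
| $H$, $H_a$ | head | that of its type | $\Sigma^{\mathit{wt}}$ |
| $O_e$ | challenge | $e$ | $\Sigma^e$ |
| $T_{q,v}$, $T'_{q,v}$ | control | that of $T$, $T'$ | $\Lambda(\mathit{wt})$ |
| $\hat O_e$ | challenged control | $e$ | $\Lambda(e)$ |
| $I$ | generator | $0$ | $\emptyset$ |
| $B$ | initial test | $-p$ | $\Sigma^{\ell-p}(\Sigma^M)^*$ |
| $E$ | final test | $-p$ | $\Sigma^{\ell-p}$ |

The symbols in the last five rows are *tails*. The weight of a form is the sum of the weights of its symbols.

In addition, $Y(S)=\emptyset$, and a symbol $S_{\mathcal R}$ has yield $\mathcal R$. For a queue machine there is an *order challenge* $K$, with
$$Y(K)=\{t : st\in\mathit{Def}(p,\rho)\},$$
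where $s$ consists of the first $p$ letters of $z$.

### 5.3 Moves

We write $[a_1\cdots a_m]$ for $[a_1]\cdots[a_m]$. The *unguarded* moves are these.

| | Symbol | Outcomes | One move for each |
|---|---|---|---|
| U1 | $S$ | $S_{\mathcal R}$ and $H\,I$ | |
| U2 | $I$ | $[y]\,I\,C$ | $y\in\Sigma^{2M}$ |
| U3 | $I$ | $[y\triangleleft]\,T_{q_0,\varepsilon}$ and $[y\triangleleft]\,B$ | $y\in\Sigma^\ell$ |
| U4 | $C$ | $C_1$ and $C_2$ | |
| U5 | $T_{q_f,z}$ | $E$ | |

A *guarded* move has *main* outcomes and a *guard* $\Delta$, which is a set of pebble types. It has two further outcomes $O_e$, for
$$e\equiv-\mathit{wt}(\Delta)\quad\text{and}\quad e\equiv1-\mathit{wt}(\Delta)\pmod M.$$
If the rewritten symbol is a tail, these outcomes are $\hat O_e$ instead. They allow the demon to check that the other pebbles in the form are exactly those of $\Delta$.

| | Symbol | Main outcomes | Guard |
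|---|---|---|---|
| G0 | $C$ | $\varepsilon$ | $\{H,T\}$ |
| G1 | $[a]$ | $H_a$ | $\{H,T\}$ |
| G2 | $H$ | $\varepsilon$ | $\{H_a,T\}$ |
| G3 | $T_{q,v}$ | $[u]\,T'_{q',v'}\,\delta$ for all $q'\in Q'$ | $\{H_a\}$ |
| G4 | $H_a$ | $H$ | $\{T'\}$ |
| G5 | $T'_{q,v}$ | $T_{q,v}$ | $\{H\}$ |

There is one move G2 for each $a$. There is one move G3 for each transition $(q,a,u,o,Q')$ and each choice of $v'\in\Sigma^{\le\ell}$ and $\delta$ such that either $ov=v'$ and $\delta=\varepsilon$, or $ov=v'y$ and $\delta=D_y$. For a queue machine, G1 also has the outcome $K$.

The moves G1 to G5 together simulate one transition. The output so far is the buffer $v$ followed by the blocks to the right of the tail.

### 5.4 Properties

In the next two lemmas the target is any $x\in\mathcal R$. The first shows that a failed challenge cannot be repaired by further moves.

**Lemma 5.2.** *Let $\alpha$ be a winning form that is reachable from $H\,I$ and contains no $K$. If $\mathit{wt}(\alpha)\equiv1\pmod p$, then $\mathit{wt}(\alpha)\equiv1\pmod M$ and the tail of $\alpha$ is none of $I$, $B$ and $E$.*

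The second prevents a queue machine from reading to the left of its head.

**Lemma 5.3.** *A form in which only channel letters precede some occurrence of $K$ is not winning.*

The test $B$ bounds the length of the input from above, and the test $E$ bounds the outputs from below. Together they establish the premise of (M2).

**Lemma 5.4.** *The language of the game is $L\cap\mathcal R$.*

Taking the union over all choices of $\mathcal R$ gives the result of this section.

**Theorem 5.5.**

1. *If a bag machine specifies $L$, then $L\in\mathsf{ACFL}$.*
2. *If a queue machine specifies $L$, then there are a number $M$ and a language $L'\subseteq L$ in $\mathsf{ACFL}$ that contains every word of $L$ having two different letters before its last $M$ positions.*

## 6 Conclusions

In this section we assemble the main theorems and discuss what they leave open.

### 6.1 Contributions

**Proof of Theorem A.** Necessity is given by Theorems 3.1 and 3.2.

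For sufficiency, each $L\cap a^*$ is in $\mathsf{ACFL}$ by Theorems 4.1 and 5.5(1). Apply Theorems 4.3 and 5.5(2) to $L$ and to its reversal. This gives languages $L_1$ and $L_2$, with constants $M_1$ and $M_2$.

Let $x\in L$ contain two different letters, with $|x|>M_1+M_2$. Its prefix of length $|x|-M_1$ and its suffix of length $|x|-M_2$ overlap and cover $x$, so one of them contains two different letters. Hence $x$ belongs to $L_1$ or to the reversal of $L_2$. Thus $L$ is the union of these two languages, the languages $L\cap a^*$, and a finite set. ∎

**Proof of Theorem B.** Let $L$ be multiply recursive but not primitive recursive, and let $a\neq b$ be letters. By Theorem A, $abL\in\mathsf{ACFL}$. This language is outside $\mathsf{ETIME}=\mathsf{APDA}$.

The diagonal argument of the time hierarchy theorem, applied to one-letter inputs, gives a one-letter language in $\mathsf{ETIME}\setminus\mathsf{DTIME}(2^{4n})$. By Theorems 3.2 and 3.3, it is in neither $\mathsf{ACFL}$ nor $\mathsf{ACFL}_{\rm left}$. The two inclusions follow from Theorem 3.3. ∎

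**Corollary 6.1.** *The class $\mathsf{ACFL}$ is closed under intersection and complement. Some of its languages are generated neither by leftmost derivations nor by a grammar without erasing rules.*

*Proof.* The conditions of Theorem A are preserved by Boolean operations. Without erasing rules, the forms in a derivation of $w$ have length at most $|w|$. The language is then in alternating linear space, which is $\mathsf{ETIME}$ [3]. The language $abL$ above therefore witnesses both remaining claims. ∎

### 6.2 Future Work

We have not characterised $\mathsf{ACFL}_{\rm left}$ exactly, although Theorem 3.3 and [4] show that its closure under logarithmic-space reductions is $\mathsf{PSPACE}$. By Theorem A, it is contained in $\mathsf{ACFL}$ precisely when the one-letter restrictions of all its languages are in $\mathsf{PTIME}$. We leave that question open.

## Appendix A: Upper Bounds

Throughout, $w$ is the target word, $n=|w|$, and $k\ge1$ bounds the number of outcomes of a move.

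### A.1 Proof of Lemma 2.1

Every move of a hard nonterminal has an outcome that contains a hard symbol. A derivation tree therefore has a branch along which the number of hard symbols never decreases. Its leaf has $n$ of them.

For the second claim, we use induction on the stage at which a symbol $A$ becomes soft. It has a move whose outcomes $\gamma$ consist of earlier soft symbols. If $\beta\beta'$ is winning, then so is each $\beta\gamma\beta'$, and hence so is $\beta A\beta'$. ∎

### A.2 Proof of Theorem 3.1

Let $W_0=\{\alpha: w\preceq\alpha\}$. Let $W_{i+1}$ consist of $W_i$ and the forms that have a move all of whose results are in $W_i$. These sets are upward closed under $\preceq$. By Lemma 2.1, their union is the set of winning forms.

We claim that the minimal elements of $W_i$ have length at most $l_i$, where $l_0=n$ and $l_{i+1}=kl_i+1$. Suppose that $\beta A\beta'$ enters $W_{i+1}$ through some move. For each outcome $\gamma$, embed a minimal element of $W_i$ into $\beta\gamma\beta'$. Delete from $\beta$ and $\beta'$ the symbols used by none of these embeddings. They are all soft. The remaining form is in $W_{i+1}$ by the same move and has length at most $kl_i+1$, which proves the claim.

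Put $\sigma_0=w$. As long as $W_i\ne W_{i-1}$, choose a minimal element $\sigma_i$ of $W_i$ outside $W_{i-1}$. Then $\sigma_i\not\preceq\sigma_j$ for $i<j$.

If $\sigma_i$ has $h_i$ hard symbols, append $n-h_i$ copies of a new letter to it. An embedding between two padded words forces equal numbers of hard symbols, so it gives $\sigma_i\preceq\sigma_j$. The padded sequence is therefore bad. Its $i$-th word has length at most $l_i+n<g^i(2n+1)$.

By Theorem 2.2, the sets $W_i$ stabilise within $b(2n+1)$ steps. Membership is decided by searching all trees of at most that height, with root $S$ and leaves in $W_0$. This takes multiply recursive time. ∎

### A.3 Proof of Theorem 3.2

For $w=a^n$, each $W_i$ is closed under permuting symbols, so we treat forms as multisets. There are at most $h=(n+1)^{r}$ multisets of at most $n$ hard symbols, where $r$ is the number of symbols of the grammar.

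For a set $J$ of soft symbols, consider the relaxed game in which the soft symbols outside $J$ are always available. A position records at most $n$ hard symbols and the multiplicities of the symbols in $J$. A move is allowed if all its results have at most $n$ hard symbols. The target is any position whose hard part is $a^n$.

The *rank* of a winning position is the least height of a winning tree. A position of rank $t+1$ has a child of rank $t$, so the ranks that occur form an initial segment of $\mathbb N$.

We show that all ranks are at most $b_{|J|}$, where
$$b_0=h,\qquad b_{i+1}=b_i+h\,b_i^{\,i+1}.$$
For $J=\emptyset$ there are at most $h$ positions. Now let $|J|=i+1$, and consider a winning position with at least $b_i$ copies of some $A\in J$. It is winning in the game for $J\setminus\{A\}$, by a tree of height at most $b_i$. Each move consumes at most one $A$, so this tree is also valid for $J$. Every winning position of rank above $b_i$ thus has all its multiplicities below $b_i$. There are at most $h\,b_i^{\,i+1}$ such positions, which gives the bound.

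When $J$ contains all soft symbols, we obtain a polynomial bound on the height of the tree needed from $S$. All its forms then have polynomial length. There are polynomially many multisets of that size, and backward induction over them takes polynomial time. ∎

### A.4 Proof of Theorem 3.3

Each symbol $X$ denotes a monotone map $\Phi_X$ on subsets of $\{0,\dots,n\}$. For a terminal,
$$\Phi_a(Z)=\{i<n: w_{i+1}=a,\ i+1\in Z\}.$$
For words, $\Phi_\varepsilon$ is the identity and $\Phi_{\alpha\beta}=\Phi_\alpha\circ\Phi_\beta$. For nonterminals we take the least solution of
$$\Phi_A(Z)=\bigcup_{m\text{ a move of }A}\ \bigcap_{\gamma\in m}\Phi_\gamma(Z).\tag{1}$$
We write $\Phi^j$ for the $j$-th approximation, starting from $\Phi^0_A(Z)=\emptyset$.

Let $\tau(\alpha)$ be the set of $i$ such that $w_1\cdots w_i\alpha$ has a leftmost derivation tree for $w$. Then
$$\tau(\varepsilon)=\{n\},\qquad\tau(a\alpha)=\Phi_a(\tau(\alpha)),\qquad\tau(A\alpha)=\bigcup_m\bigcap_{\gamma\in m}\tau(\gamma\alpha).$$
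Induction on $j$ gives $\Phi^j_\gamma(\tau(\alpha))\subseteq\tau(\gamma\alpha)$. Induction on the height of a derivation tree gives $\tau(\alpha)\subseteq\Phi_\alpha(\{n\})$. Hence $w$ has a leftmost derivation exactly when $0\in\Phi_S(\{n\})$.

**Time.** The table of the maps $\Phi_A$ has $t=O(n2^n)$ bits. Iterating (1) takes at most $t+1$ rounds, each with $O(t)$ lookups. A lookup costs $t\cdot n^{O(1)}$ steps on a Turing machine. The total is $2^{3n}n^{O(1)}$.

**Space.** Put $\max\emptyset=-1$. We have $\Phi_X(\emptyset)=\emptyset$, and for $Z\neq\emptyset$:

- if $X$ is soft, then $\Phi_X(Z)\supseteq Z$ and $\max\Phi_X(Z)=\max Z$;
- if $X$ is hard, then $\max\Phi_X(Z)<\max Z$.

The inclusion follows by induction on softness. The upper bounds on the maxima follow by induction on the approximations.

Say that $Z'$ is *below* $Z$ if it has a smaller maximum, or has the same maximum and properly contains $Z$. Chains in this order have length $O(n^2)$, and $\Phi_X(Z)$ always equals $Z$ or is below it.

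To compute all $\Phi_A(Z)$ for a given $Z$, keep sets $Z_A$, initially $Z$ for soft $A$ and $\emptyset$ for hard $A$. Repeatedly add the right-hand side of (1) to $Z_A$ until nothing changes. In evaluating it, use $Z_{A'}$ in place of $\Phi_{A'}(Z)$, and make a recursive call for every other argument.

By monotonicity, $Z_A\subseteq\Phi_A(Z)$ throughout. So every intermediate set equals $Z$ or is below it, and all recursive calls are below $Z$. On termination, induction on $j$ gives $\Phi^j_A(Z)\subseteq Z_A$, so the result is exact. The recursion has depth $O(n^2)$ and uses $O(n)$ bits at each level. ∎

## Appendix B: Channel Machines

### B.1 Proof of Theorem 4.1

Polynomial time equals alternating logarithmic space [3]. By the usual representation of a logarithmic tape in counters, the language is accepted by an alternating finite automaton with a fixed number of counters. On input $a^n$ they range over $\{0,\dots,n\}$ and start at $0$. They can be incremented, decremented, and tested for the values $0$ and $n$. An operation that is impossible blocks. We add one counter that always remains $0$.

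The bag represents counter $j$ by letters $j^+$ and $j^-$. The machine first reads some number $n'$ of input letters, writing one $j^-$ for every $j$ each time. It then simulates the automaton.

- An increment replaces a $j^-$ by a $j^+$, and a decrement does the converse.
- A step that only changes state, or branches, reads and rewrites $\triangleleft$.
- A test for $0$ branches universally. One branch continues the simulation. The other reads letters $j^-$, outputs $a$ for each, and may enter $q_f$ at any time. A test for $n$ does the same with $j^+$.
- On acceptance, the machine performs only the checking branch of a test for $0$ on the extra counter.

An accepting tree of the automaton gives a run with $n'=n$ and all outputs $a^n$. This is (M1).

For (M2), consider a run on at most $n$ letters whose outputs have length at least $n$. It has a leaf, and every leaf ends a checking branch, so $n'=n$. Each counter is then represented by exactly $n$ letters. A checking branch can output $n$ letters only if its test is true. The run therefore describes an accepting tree of the automaton on $a^n$. ∎

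### B.2 Proof of Lemma 4.2

**(1)** Give each $\#$ the ordinal $\omega^{i_1}+\dots+\omega^{i_m}$, where $e_{i_1},\dots,e_{i_m}$ are the letters other than $\#$ to its left, in order. Each rule replaces the ordinal of the first $\#$ by finitely many smaller ones. The other ordinals are unchanged, since $\omega^i(n+1)+\omega^{i+1}=\omega^{i+1}$. The multiset ordering on ordinals is well-founded.

**(2)** Order pairs componentwise. The counter never decreases, so it suffices to show that each step from $(c,n)$ can be matched by steps from any $(c',n')\ge(c,n)$, preserving the order. Steps remain valid when a suffix is appended to the code.

For R0, write $c=\#d$ and $c'=v\#d'$, with $d\sqsubseteq d'$. The rewriting of $(v\#,n')$ ends with a step R0, in some pair $(v'',n'')$ with $n''>n'$. Hence $(c',n')\to^*(v''d',n'')\ge(d,n+1)$.

For R1 and R2, write $c=u\,e\,\#\,d$ and $c'=u'\,e\,v\,\#\,d'$, with $u\sqsubseteq u'$ and $d\sqsubseteq d'$. Follow the displayed occurrence of $e$ while rewriting $(u'ev\#,n')$. No letter other than $\#$ is ever deleted. Initially there is a $\#$ to the right of $e$, and finally there is none. This can change only at a step where the first $\#$ immediately follows $e$. Hence
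$$(c',n')\to^*(u''\,e\,\#\,v''d',\ n''),$$
where $u''$ contains no $\#$, $u\sqsubseteq u''$ and $n''\ge n$. The next step uses the same rule as the step from $(c,n)$ and gives a pair at least as large.

**(3)** Let $u_\xi$ be the word $e_{i_1}\cdots e_{i_m}$ for the Cantor normal form $\xi=\omega^{i_1}+\dots+\omega^{i_m}$. We prove, by induction on $\xi\le\omega^k$, that for all $c$ and $n$,
$$\mathit{val}(u_\xi\#c,n)\ge\mathit{val}(u_\xi c,F_\xi(n)).$$
For $\xi=0$, use R0. For a successor, use R1 and then the induction hypothesis $n+1$ times. For a limit, use R2 and the induction hypothesis, and then delete the inserted letters by part (2). The case $\xi=\omega^k$ and $c=\varepsilon$ is the claim. ∎

### B.3 Proof of Theorem 4.3

Choose $k$ and a deterministic one-tape Turing machine that decides the reversal of $L$ within $F_{\omega^k}(n)$ cells. Finitely many short inputs can be handled in its finite control.

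**Passes.** The channel holds a shuffle of three registers, *in*, *code* and *work*, followed by $\triangleleft$. They have disjoint alphabets, that of *in* being $\Sigma$. The machine proceeds in passes, each ending with a transition that reads and rewrites $\triangleleft$. No other transition writes $\triangleleft$, and $q_f$ is entered only at the end of a pass. A run therefore never loses $\triangleleft$, and each pass sees a subword of each register.

At any point between passes, the machine may make an extra pass that exchanges two adjacent letters of different registers. Without losses, it can thus arrange any shuffle. Consequently, one pass can execute any finite transducer with three one-way input tapes and three output tapes that reads one letter at each step and may write a fixed word at the end.

**Operations.** The machine performs the following operations in order, repeating 2, 4 and 6 any number of times. Registers that are not changed are copied.

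1. Set *code* to $e_k\#$ and *work* to $1^{|\mathit{in}|}$.
2. Apply a rule R0, R1 or R2 to $(\mathit{code},|\mathit{work}|)$.
3. Check that *code* contains no $\#$. Replace *work* by the initial configuration of the Turing machine on *in*, padded to the length of *work*.
4. Apply a step of the Turing machine to *work*, preserving its length.
5. Check that *work* is accepting, and replace each of its letters by $1$.
6. Apply a rule R0, R1 or R2 backwards to $(\mathit{code},|\mathit{work}|)$.
7. Check that $\mathit{code}=e_k\#$ and $|\mathit{work}|=|\mathit{in}|$, output the letters of *in*, and enter $q_f$.

Each is a transducer of the required kind. In particular, operations 2 and 6 read *work* in step with the block of $n+1$ letters that they write to, or read from, *code*. The output is the reversal of *in*.

**(M1).** Let $x\in L$ have length $n$, and run without losses on its reversal. Operation 2 produces a workspace of $\mathit{val}(e_k\#,n)\ge F_{\omega^k}(n)$ cells, in which the Turing machine accepts. Operation 6 then retraces the rewriting, and operation 7 outputs $x$.

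**(M2).** Suppose that the input has length at most $n=|x|$ and the output contains $x$. The register *in* can only lose letters, so it equals the reversal of $x$ throughout.

Consider $\mu=\mathit{val}(\mathit{code},|\mathit{work}|)$. It equals $\mathit{val}(e_k\#,n)$ both after operation 1 and on the registers seen by operation 7. Operations 2 to 6 preserve it, and by Lemma 4.2(2) losses do not increase it. So $\mu$ is constant.

From operation 3 to operation 5, *code* contains no $\#$, and hence $\mu=|\mathit{work}|$. No letter of *work* is lost in that period. The Turing machine has therefore accepted the reversal of $x$, and $x\in L$. ∎

## Appendix C: From Machines to Grammars

### C.1 Proof of Lemma 5.1

Make each symbol $X$ an existential nonterminal, with a rule $X\to U_m$ for each of its moves $m$, and a rule $X\to S_X$. The nonterminal $U_m$ is universal, and its right-hand sides are the outcomes of $m$. The nonterminal $S_X$ starts an ordinary context-free grammar for $Y(X)$ with fresh nonterminals. A winning tree of the game translates directly into a derivation tree.

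Conversely, each form in a derivation tree is a sequence of items. An item is a symbol $X$, a nonterminal $U_m$, or a possibly empty form derived from some $S_X$. An *instance* of the sequence replaces each $U_m$ by one of its outcomes, and each form derived from $S_X$ by $X$.

We show, from the leaves upwards, that all instances are winning in the game.

- At a leaf, the only instance is closed.
- A step $X\to S_X$, or a step within a form derived from $S_X$, does not change the instances.
- At a step on $U_m$, each instance of the node is an instance of a child.
- At a step $X\to U_m$, applying $m$ to an instance of the node gives only instances of the child.

The root has the instance $S$. ∎

### C.2 Proofs of Lemmas 5.2 and 5.3

Call a set of forms a *trap* if none of its members is closed and every move from a member has a result in the set. No member of a trap is winning.

**Lemma 5.2.** Consider forms that are reachable from $H\,I$ and contain no $K$. Each has exactly one tail. The words in the yield of any other symbol have length congruent to its weight modulo $M$. Since $|x|\equiv\ell\pmod M$, a closed form $\alpha$ satisfies
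$$\mathit{wt}(\alpha)\equiv0\text{ or }1\pmod M,\qquad\text{and}\qquad\mathit{wt}(\alpha)\equiv0\pmod M\ \text{ if its tail is }B\text{ or }E.\tag{2}$$
Its tail is not $I$.

Consider the forms of the following two kinds:

- (a) those of weight $2$ modulo $p$;
- (b) those of weight $1$ modulo $p$ that violate the conclusion of the lemma.

By (2), none is closed, because $p\ge3$ divides $M$.

Only challenges have a weight that is not a multiple of $p$. A guarded move thus has one challenge outcome that preserves the weight modulo $p$, and one that adds $1$. The former keeps a form of kind (a) in (a). The latter takes a form of kind (b) to (a).

The moves U2 and U4 preserve both weight and tail. The moves U3 and U5 preserve the weight modulo $p$ and have an outcome with tail $B$ or $E$. The forms of the two kinds therefore make up a trap. ∎

**Lemma 5.3.** Let $i$ be the first $p$-defect of $x$, so that $i\equiv\rho\pmod{2p}$. Since $x$ begins with $s$, the first $p$-defect of $sx$ is $i+p$. No prefix of $sx$ is then in $\mathit{Def}(p,\rho)$, so no prefix of $x$ is in $Y(K)$.

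Channel letters yield only $\varepsilon$, so the forms in the statement are not closed. A move to the right of that $K$ preserves the property. A move to its left is G1, which has the outcome $K$. These forms therefore make up a trap. ∎

### C.3 Proof of Lemma 5.4

**Every $x\in L\cap\mathcal R$ is generated.** Write $x=zy_1\cdots y_r$, with $|y_i|=2M$, and take a run on a word $x'$ as in (M1). The outcome $S_{\mathcal R}$ of U1 is closed. From $H\,I$, the angel proceeds as follows.

1. She writes $[x'\triangleleft]$ by $r$ moves U2 and one move U3.
2. She deletes the $r$ cells by G0.
3. She follows the run, using G1 to G5 for each transition. She emits a block whenever the buffer reaches $2M$ letters, until there are $r$ blocks.
4. At each leaf of the run, she applies U5.

Apart from channel letters, the resulting form is $H\,E\,D_{y_1}\cdots D_{y_r}$, which is closed. It remains to consider the demon's other outcomes. In each case the angel applies U4 to all remaining cells, which then occupy a multiple of $M$ letters, at most $2Mr$. Channel letters and blocks yield $\varepsilon$.

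- After the outcome $B$, the head takes $p$ letters and $B$ takes what the cells leave.
- After an outcome $O_e$ or $\hat O_e$, the weight is $0$ or $1$ modulo $M$, because the guard was true. Besides the cells and the tail, at most two symbols need letters, and each needs at most $M$. At least $\ell-2M>0$ letters remain for the tail, and their number lies in a permitted residue class. All these yields depend only on length.
- After the outcome $K$, there are no cells, and $K$ lies between head and tail. The head yields $s$, and the tail yields a suffix of a permitted length at most $M$. The word in between is in $Y(K)$ by the definition of $\mathcal R$.

In each case the form is closed.

**Every generated word is in $L\cap\mathcal R$.** Suppose that $S$ is winning for $x$. By U1, $x\in\mathcal R$ and $H\,I$ is winning. Fix a winning tree for $H\,I$, and extract its *main subtree* by keeping:

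- the main outcomes of guarded moves;
- the only outcome of U2 and of U5;
- the outcome of U3 with tail $T_{q_0,\varepsilon}$;
- the outcome $C_1$ of U4 if the form contains no $C_1$, and $C_2$ otherwise.

All forms of the main subtree have weight $0$ modulo $p$.

*Guards are respected.* Consider a guarded move in the main subtree, with guard $\Delta$, and let $g$ be the total weight of the other symbols. One of its challenge outcomes gives a winning form of weight $1+g-\mathit{wt}(\Delta)$ modulo $M$. By Lemma 5.2, $g\equiv\mathit{wt}(\Delta)\pmod M$, and the move occurs after U3 and before U5.

As long as no pebble type occurs twice, this congruence says that the other pebbles are exactly $\Delta$. After U3 the pebbles are $\{H,T\}$. Inspecting the guards shows inductively that, apart from G0, the guarded moves follow the cycle
$$\{H,T\}\xrightarrow{\rm G1}\{H,H_a,T\}\xrightarrow{\rm G2}\{H_a,T\}\xrightarrow{\rm G3}\{H_a,T'\}\xrightarrow{\rm G4}\{H,T'\}\xrightarrow{\rm G5}\{H,T\}.$$

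For a bag machine, the channel consists of all channel letters in the form. For a queue machine, it consists of those to the right of the head, and by Lemma 5.3 the move G1 chooses one of these. In both cases, each complete cycle performs one transition of the machine, with all its children.

*Outputs contain $x$.* A leaf of the main subtree is closed. Its tail is not of type $T$ or $T'$, since its weight would then lie between $p$ and $M-1$, contrary to (2). So its tail is $E$, and by (2) its only pebble is $H$. Thus U5 was applied between cycles, in state $q_f$ and with buffer $z$.

The symbols $H$ and $E$ yield $\ell$ letters together, and the blocks yield a multiple of $2M$. The cells must therefore yield a multiple of $2M$ as well. The leaf contains no $C$, whose yield is empty. If it contained any cell $C_1$ or $C_2$, exactly one would be short, and their total length would be $M$ modulo $2M$. So it contains no cells.

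It follows that $x$ is $z$ followed by a subsequence of the blocks. Hence $x$ is a subword of the output.

*The input is short.* Suppose that U2 was used $r'$ times, so that the input has length $\ell+2Mr'$. The symbols $C_1$ and $C_2$ never disappear, and the main leaves contain none. All $r'$ cells are therefore still $C$ when U3 is applied.

Below the outcome $B$ there is no guarded move, by Lemma 5.2, so the only moves are U4. Following the outcome $C_2$ each time leads to a closed form with $r'$ long cells. Hence $\ell+2Mr'\le|x|$.

The main subtree thus describes a run as in (M2), and $x\in L$. ∎

### C.4 Proof of Theorem 5.5

Every word longer than $2M$ lies in $z(\Sigma^{2M})^*$ for some permitted $z$. For a bag machine, $L$ is therefore the union of a finite set and finitely many languages $L\cap\mathcal R$. Lemmas 5.1 and 5.4 give part (1).

For part (2), a word of length at least $6$ with neither a $3$-defect nor a $4$-defect satisfies $x_1=x_4=x_5=x_2=x_6=x_3$. Having period $3$, it is a power of one letter. So every word longer than $2M$ with two different letters before its last $M$ positions belongs to some $\mathcal R$. We take $L'$ to be the union of all the languages $L\cap\mathcal R$ and the words of $L$ of length at most $2M$. ∎

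## Bibliography

[1] P. A. Abdulla and B. Jonsson, "Verifying programs with unreliable channels," *Information and Computation*, vol. 127, 1996.

[2] P. Chambart and Ph. Schnoebelen, "The ordinal recursive complexity of lossy channel systems," in *LICS*, 2008, pp. 205–216.

[3] A. K. Chandra, D. C. Kozen and L. J. Stockmeyer, "Alternation," *Journal of the ACM*, vol. 28, 1981.

[4] Z.-Z. Chen and S. Toda, "Grammatical characterizations of P and PSPACE," *IEICE Transactions*, vol. E73, 1990, pp. 1540–1548.

[5] J.-B. Courtois and S. Schmitz, "Alternating vector addition systems with states," in *MFCS*, 2014.

[6] G. Higman, "Ordering by divisibility in abstract algebras," *Proceedings of the London Mathematical Society*, ser. 3, vol. 2, 1952.

[7] O. H. Ibarra, T. Jiang and H. Wang, "A characterization of exponential-time languages by alternating context-free grammars," *Theoretical Computer Science*, vol. 99, 1992.

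[8] E. Keskin, R. Meyer and S. van der Wall, "Urgency annotations for alternating choices," arXiv:2305.02967, 2023.

[9] R. E. Ladner, R. J. Lipton and L. J. Stockmeyer, "Alternating pushdown and stack automata," *SIAM Journal on Computing*, vol. 13, 1984.

[10] M. Lange, "Alternating context-free languages and linear time μ-calculus with sequential composition," *Electronic Notes in Theoretical Computer Science*, vol. 68, no. 2, 2002.

[11] P. Lincoln, J. Mitchell, A. Scedrov and N. Shankar, "Decision problems for propositional linear logic," *Annals of Pure and Applied Logic*, vol. 56, 1992.

[12] R. J. Lipton, "The reachability problem requires exponential space," Yale University, Research Report 62, 1976.

[13] E. Moriya, "A grammatical characterization of alternating pushdown automata," *Theoretical Computer Science*, vol. 67, 1989, pp. 75–85.

[14] E. Moriya, D. Hofbauer, M. Huber and F. Otto, "On state-alternating context-free grammars," *Theoretical Computer Science*, vol. 337, 2005.

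[15] E. Moriya and F. Otto, "Two ways of introducing alternation into context-free grammars and pushdown automata," *IEICE Transactions on Information and Systems*, vol. E90-D, 2007.

[16] M. Müller-Olm, "A modal fixpoint logic with chop," in *STACS*, 1999.

[17] A. Muscholl, T. Schwentick and L. Segoufin, "Active context-free games," *Theory of Computing Systems*, vol. 39, 2006, pp. 237–276.

[18] C. Rackoff, "The covering and boundedness problems for vector addition systems," *Theoretical Computer Science*, vol. 6, 1978.

[19] I. Rewitzky, "Binary multirelations," in *Theory and Applications of Relational Structures as Knowledge Instruments*, LNCS 2929, 2003.

[20] S. Schmitz, "Complexity hierarchies beyond Elementary," *ACM Transactions on Computation Theory*, vol. 8, 2016. arXiv:1312.5686.

[21] S. Schmitz and Ph. Schnoebelen, "Multiply-recursive upper bounds with Higman's Lemma," in *ICALP*, 2011, pp. 441–452. arXiv:1103.4399.
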